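\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title{\textsc{Do strange nonchaotic attractors survive feedback?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that typical strange nonchaotic attractors of quasiperiodically
forced circle diffeomorphisms give way to chaos as soon as the forced
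variable acts back on the forcing. More precisely, fix a Diophantine
frequency and a monotone family of such maps. At almost every parameter
with a strange attractor--repeller pair, every small perturbation
transverse to one explicit hyperplane has positive topological entropy,
and so does each of its invariant sets which winds around the torus in
the direction of the forcing. For frequencies of constant type the
entropy is at least a multiple of the square root of the size of the
perturbation. The results apply to Herman's examples and to the
supercritical Harper map. Further, we determine the rotation interval of
the perturbed map to first order, and we show that this formula fails
for generic Liouvillean frequencies.
\end{abstract}

\section{Introduction}

A strange nonchaotic attractor (SNA) combines a complicated geometry
with zero entropy and non-positive Lyapunov exponents. The standard
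examples, which go back to Grebogi \emph{et al} \cite{GOPY} and Herman
\cite{H}, are skew products over an irrational rotation. We consider the
invertible case, that is, $C^1$ diffeomorphisms of the two-torus of the
form
\begin{equation}\label{qpf}
 f(\theta,x)=(\theta+\alpha,f_\theta(x))
\end{equation}
with orientation preserving fiber maps $f_\theta$. A measurable
invariant graph $\ph:\T\to\T$ carries an ergodic measure $\mu_\ph$, the
lift of Lebesgue measure, and has the Lyapunov exponent
$\lambda(\ph)=\int\log\partial_xf_\theta\,d\mu_\ph$.

\begin{definition}\label{def:sna}
The map $f$ has an \emph{attractor--repeller pair} if it has exactly two
ergodic invariant probability measures, and these are carried by
invariant graphs $\ph$ and $\psi$ with $\lambda(\ph)<0<\lambda(\psi)$.
If in addition $\ph$ is not almost everywhere equal to a continuous
function, we say that $f$ has an \emph{SNA}.
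\end{definition}

Such attractors occur on parameter sets of positive measure, see
\cite{Y2,B,J1,J2} and, for a recent extension, \cite{R}. However,
\eqref{qpf} is an idealization, since it assumes that the response $x$
has no influence at all on the phase $\theta$. If $\ph$ and $\psi$ are
continuous this is harmless: they are normally hyperbolic circles, they
persist \cite{HPS}, and all nearby maps have zero entropy. Whether an
SNA can also remain nonchaotic without the skew product structure has
been disputed since the 1990s. Anishchenko, Vadivasova and Sosnovtseva
\cite{AVS} reported a numerical example in an autonomous system, and
Pikovsky and Feudel \cite{PF} replied that this attractor is in fact
chaotic. The constructions of SNAs without quasiperiodic driving in
\cite{NR} keep the skew product form. We refer to \cite{PNR} for a
review, and we know of no rigorous result on the effect of a given weak
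feedback.

In this paper we answer the question for typical SNAs of the form
\eqref{qpf}. Let $F$ be a diffeomorphism of $\T^2$ close to $f$, and put
\begin{equation}\label{eq:data}
 \e=\|F-f\|,\qquad h=\tfrac1\e\,\pi_1(F-f),\qquad
 v_\ph=\int h\,d\mu_\ph,\qquad v_\psi=\int h\,d\mu_\psi .
\end{equation}
Here $\|\cdot\|$ is the maximum of the supremum norm and the Lipschitz
constant. Thus $\e h$ is the feedback, and $v_\ph$, $v_\psi$ are the
speeds at which it pushes the phase along the attractor and along the
repeller. We call a compact subset of $\T^2$ \emph{wide} if its lift to
the plane contains continua with arbitrarily long projections to the
$\theta$-axis. The whole torus is wide, and so is any compact set
containing a closed curve which winds in the $\theta$-direction.
Finally, with $q_n$ the continued fraction denominators of $\alpha$, let
\[
 \Phi(\e)=\max_n\,\min\{1/q_n,\ \e q_n\}.
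\]
Always $\e\le\Phi(\e)\le\sqrt\e$, and $\Phi(\e)\ge c\sqrt\e$ if $\alpha$
is of constant type. Our main result is the following.
\begin{quote}\itshape
Let $\alpha$ be Diophantine and let $(f^E)$ be a monotone family of maps
\eqref{qpf}. For Lebesgue almost every $E$ such that $f=f^E$ has an SNA,
and for every $\kappa>0$, there is $\e_0>0$ with this property. If
$0<\e<\e_0$ and $|v_\ph-v_\psi|\ge\kappa$, then every wide compact
$F$-invariant set $\Lambda$ satisfies
\[
 \htop(F|_\Lambda)\ \ge\ \kappa\,\Phi(\e)/3000 .
\]
\end{quote}
See Corollary~\ref{cor:main}. Monotone families are defined in section
five; they include the additive families $f_\theta+E$ and the projective
Schr\"odinger cocycles. The exceptional parameters are described by two
explicit conditions, \eqref{L} and \eqref{N} below, and in Herman's
examples there are none. If $F$ is $C^2$, positive entropy implies the
existence of hyperbolic horseshoes \cite{K}.

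Since $\mu_\ph\ne\mu_\psi$, the equation $v_\ph=v_\psi$ defines a
hyperplane in the space of perturbations. The maps of zero entropy near
$f$ are therefore confined to a cusp tangent to this hyperplane. In any
finite-parameter family through $f$ which is transverse to it, they have
density zero at $f$. The first sign of this instability is that the
phase no longer has a single frequency. Let
\[
 \Rot(F)=\Big\{\alpha+\e\int h\,d\nu:\
 \nu\text{ an $F$-invariant probability measure}\Big\}
\]
be the rotation interval of the phase.
\begin{quote}\itshape
For the same maps $f$, the interval $\Rot(F)$ lies within Hausdorff
distance $o(\e)$ of the interval with endpoints $\alpha+\e v_\ph$ and
$\alpha+\e v_\psi$.
\end{quote}
See Proposition~\ref{prop:rot}. That different rotation speeds can force
entropy is a classical theme \cite{LM,D,PPS}. A nondegenerate rotation
interval is not enough here, though, because a continuous attractor and
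repeller will also be pushed at different speeds. We have to show that
orbits can pass back and forth between the two.

In section two we describe pseudo-orbits of $f$. They follow first the
repeller and then the attractor, unless the phase enters a small
critical set. The use of time windows of logarithmic length is taken
from Young's work on random perturbations \cite{Y1}. Critical sets with
slow recurrence are the main tool of \cite{Y2,B,J1,J2}, where they are
built inductively from geometric assumptions on the map. In section
three we obtain them from the fibered rotation number instead: a finite
derivative bounds the number of critical points, and a Diophantine value
forces attractor and repeller to cross at one of them. The horseshoes
are constructed in section four by a shooting argument. In section five
we show that the hypotheses hold at almost every SNA, and section six
contains the Liouvillean example.

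We should also say what is not proved. The chaos we find is topological.
We make no claim about the Lyapunov exponents of Lebesgue typical
orbits, and we do not exclude sinks or other attractors which are not
wide. Perturbations with $v_\ph=v_\psi$, multi-valued graphs and
noninvertible fiber maps are not treated.

\medskip
\textit{Notation:} We use the same letters for maps and their lifts, and
the maximum norm on $\R^2$. Thus $f_{\theta+1}=f_\theta+d$ for an
integer $d$. We write $f^n_\theta(x)=\pi_2f^n(\theta,x)$, and $f+t$ is
the map with fiber maps $f_\theta+t$. The distance to the nearest
integer is $|\cdot|_\T$, and $\alpha$ is Diophantine if
$|n\alpha|_\T\ge c|n|^{-\tau}$ for some $c>0$, $\tau\ge1$ and all
$n\ne0$. Then $q_{n+1}\le Cq_n^\tau$. If $q$ is one of the $q_n$, any
$q$ consecutive points of an orbit of the rotation can be matched with
$q$ equally spaced points, with errors less than $1/q$. Constants $c,C$
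depend only on $f$. The distance between two probability measures is the
supremum of the differences of their integrals over all functions of
norm $\|\cdot\|$ at most one.

\section{Pseudo-orbits and connections}

In sections two to four we assume that $\alpha$ is Diophantine and that
$f$ has an attractor--repeller pair. Reversing time exchanges the roles
of $\ph$ and $\psi$, and we refer to the time reversed form of a
statement as its \emph{mirror}.

\begin{lemma}\label{lem:basin}
For almost every $\theta$ and every compact arc $J$ not containing
$\psi(\theta)$, the length of $f^n_\theta(J)$ tends to zero as
$n\to\infty$. The mirror statement holds as well.
\end{lemma}
\begin{proof}
Consider the points whose lifted forward orbits are asymptotic to that
of a lift of $\ph(\theta)$. They form an interval. For almost every
$\theta$ it contains $\ph(\theta)$ in its interior, as $\lambda(\ph)<0$,
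and it contains no lift of $\psi(\theta)$, as $\mu_\ph\ne\mu_\psi$. Its
endpoints define invariant graphs different from $\ph$. Hence both are
lifts of $\psi$.
\end{proof}

Fix $\eta\in(0,\frac1{10})$. By Egorov's theorem there are $r>0$ and a
set $K\subset\T$ with $\Leb(K)>1-\eta$ such that
$|\ph-\psi|_\T\ge3r$ on $K$ and the following holds. With
\[
 J^+_\theta=\{x:|x-\psi(\theta)|_\T\ge r\},\qquad
 J^-_\theta=\{x:|x-\ph(\theta)|_\T\ge r\},
\]
the lengths of $f^{\pm n}_\theta(J^\pm_\theta)$ tend to zero, the
forward empirical measures of $(\theta,\ph(\theta))$ tend to $\mu_\ph$,
and the backward ones of $(\theta,\psi(\theta))$ tend to $\mu_\psi$, all
uniformly in $\theta\in K$.

Next fix $\gamma\in(0,1/(4\tau^2))$. From now on $\e$ is assumed to be
sufficiently small, depending on $f$, $\eta$ and $\gamma$. Choose a
denominator $q$ of $\alpha$ and an integer $N$ with
\[
 \e^{-\gamma}\le q\le C\e^{-\gamma\tau},\qquad
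 N=\Big\lceil\frac{2\log(1/\e)}{\min\{|\lambda(\ph)|,\lambda(\psi)\}}\Big\rceil .
\]
Note that $N/q\to0$ and $\e q^2\to0$ as $\e\to0$.

\begin{lemma}\label{lem:window}
Let $\theta^*\in K$ and $g_n=f_{\theta_n}+t_n$, where
$|\theta_n-\theta^*-n\alpha|_\T\le4/q$ and $|t_n|\le1/q$. Then
$g_{N-1}\circ\dots\circ g_0$ maps $J^+_{\theta^*}$ onto an arc of length
at most $\e$. If $x_0\in J^+_{\theta^*}$ and $x_{n+1}=g_n(x_n)$, the
empirical measure of $(\theta_n,x_n)_{0\le n<N}$ is within $\eta$ of
$\mu_\ph$. The mirror statement holds for the inverse of
$g_{-1}\circ\dots\circ g_{-N}$, with $J^-_{\theta^*}$ and $\mu_\psi$.
\end{lemma}
\begin{proof}
Let $\lambda=\lambda(\ph)$, and let $S_n$ be the Birkhoff sums of
$\log\partial_xf$ along the $f$-orbit of $(\theta^*,x_0)$. The empirical
measures of this orbit tend to $\mu_\ph$, uniformly in $\theta^*$ and
$x_0$. In particular $\max_{n\le N}|S_n-n\lambda|=o(N)$. Let $e_n$ be
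the distance between $x_n$ and $f^n_{\theta^*}(x_0)$. As long as $e_n$
is below a fixed small constant, uniform continuity of
$\log\partial_xf$ gives
\[
 e_{n+1}\le\exp\big(S_{n+1}-S_n+|\lambda|/2\big)\,e_n+C/q .
\]
Since $e_0=0$, induction yields
$e_n\le CNe^{o(N)}/q\le\e^{\gamma-o(1)}$ for all $n\le N$. This proves
the claim on empirical measures. It also shows that the derivative of
the composition at $x_0$ is $\exp(N(\lambda+o(1)))\le\e$.
\end{proof}

An \emph{$\e$-orbit} is a sequence $z_n=(\theta_n,x_n)$ in $\R^2$ with
$|z_{n+1}-f(z_n)|\le\e$. A \emph{reference} for a phase $\theta$ is any
$\theta^*\in K$ with $|\theta-\theta^*|_\T\le3/q$. A point $(\theta,x)$
is \emph{regular} if $\theta$ has a reference. It is \emph{of type
$\ph$} if $x\in J^+_{\theta^*}$ for some reference $\theta^*$, and
\emph{of type $\psi$} if $x\in J^-_{\theta^*}$ for some reference. So a
point of type $\ph$ is about to follow the attractor, and a point of
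type $\psi$ has just followed the repeller. Every regular point has at
least one of the two types.

Fewer than $\eta q$ cells of a partition of $\T$ into $q$ equal arcs can
miss $K$. Hence, among any $q$ consecutive points of an $\e$-orbit, at
most $\eta q$ fail to be regular.

\begin{lemma}\label{lem:average}
Let $z_0,\dots,z_m$ be an $\e$-orbit with $m\ge q^2$. If all regular
$z_n$ with $2q\le n\le m-2q$ are of type $\ph$, then the empirical
measure of $z_0,\dots,z_{m-1}$ is within $4\eta$ of $\mu_\ph$. The same
holds with $\psi$ in place of $\ph$.
\end{lemma}
\begin{proof}
Cover $[2q,m-2q]$ by disjoint windows of length $N$, each starting at
the first regular time not yet covered. Lemma~\ref{lem:window} applies
to each window, and the proportion of uncovered times in $[0,m)$ is at
most $\eta+o(1)$. So the distance is at most $\eta+2(\eta+o(1))$. For
$\psi$, work backwards.
\end{proof}

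\begin{definition}
A \emph{connection} is an $\e$-orbit $z_0,\dots,z_l$ with $q\le l\le3q$,
such that $z_0$ is of type $\ph$ and $z_l$ is of type $\psi$. We denote
by $B\subset\T$ the set of all phases which occur on connections.
\end{definition}

\begin{lemma}\label{lem:order}
If an $\e$-orbit is of type $\ph$ at time $j$ and of type $\psi$ at time
$l\ge j+q$, then its part between these times contains a connection. In
particular it has a phase in $B$.
\end{lemma}
\begin{proof}
If $l-j>3q$, there is a regular time in $[j+q,j+2q)$. According to its
type it can replace $j$ or $l$, and we conclude by induction.
\end{proof}

\section{Critical points}

The integrals
\[
 a_n=\int_0^1\Big(f^n_\theta(0)-d\sum_{k<n}(\theta+k\alpha)\Big)d\theta
\]
have periodic integrands and satisfy $|a_{n+k}-a_n-a_k|\le1$. Hence
$\rho(f)=\lim a_n/n$ exists, and $|a_n-n\rho(f)|\le1$. For $d=0$ this is
Herman's fibered rotation number \cite{H}. We shall use two conditions
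on it. The first is
\begin{equation}\tag{L}\label{L}
 \rho(f+t)-\rho(f-t)\le Ct\quad\text{for all small }t>0 ,
\end{equation}
and the second is, after increasing $\tau$ if necessary,
\begin{equation}\tag{N}\label{N}
 d\ne0,\quad\text{or}\quad
 |\rho(f)-k\alpha|_\T\ge c(1+|k|)^{-\tau}\ \text{ for all }k\in\Z .
\end{equation}

It is convenient to draw orbits in $\Z\times\R$, equipped with the
maximum metric. The \emph{trace} of an $\e$-orbit is the sequence
$(n,\xi_n)$ with
\[
 \xi_n=(\theta_n-n\alpha)/\e ,
\]
so that $|\xi_{n+1}-\xi_n|\le1$. The phase is recovered by the
homomorphism $\Pi(n,\xi)=n\alpha+\e\xi\bmod1$. Its kernel $\Lat$ is a
lattice whose nonzero elements have length at least
$c\,\e^{-1/(1+\tau)}$. Let $D$ be the quotient metric on
$\T=(\Z\times\R)/\Lat$.

\begin{lemma}\label{lem:count}
There is a constant $C_0$, depending only on $f$, with the following
property. If the initial phases of $m\ge1$ connections have mutual
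$D$-distances greater than $5q$, then for $\delta=C_0\e q$
\[
 \rho(f+\delta)-\rho(f-\delta)\ge2m\e q .
\]
\end{lemma}
\begin{proof}
Let $(\theta_n,x_n)_{0\le n\le l}$ be a connection, and let $\theta^*$
and $\theta^{**}$ be references which exhibit the types of its
endpoints. Suppose $|\theta-\theta_0|\le\e q$. Then $x_{n+1}=g_n(x_n)$
with $g_n=f_{\theta+n\alpha}+t_n$ and $|t_n|\le\delta-\e$, if $C_0$ is
large enough. Put $t_n=0$ for all other $n$. Lemma~\ref{lem:window}
applies to the $g_n$ around time $0$ and around time $l$.

Start from an arbitrary $y\in\R$ at time $-N-1$ and apply the $g_n$,
with four additional pushes of size at most $\e$.
\begin{enumerate}
\item The preimage of $J^-_{\theta^*}$ at time $-N$ has length at most
$\e$. A first push avoids it, so that at time $0$ we are in
$J^+_{\theta^*}$.
\item At time $N$ we are then within $\e$ of an integer translate of
$x_N$. A second push lets us join this translate of the connection.
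\item At time $l$ the translate lies in a lift of $J^-_{\theta^{**}}$.
This lift contains $\tilde\psi\pm r$ for some lift $\tilde\psi$ of
$\psi(\theta^{**})$, and its preimage at time $l-N$ has length at most
$\e$. So with a third push we can arrive at either of the points
$\tilde\psi\pm r$.
\item Since $\tilde\psi+r$ and $\tilde\psi-r+1$ are the ends of a lift
of $J^+_{\theta^{**}}$, the two orbits differ by at least $1-\e$ at time
$l+N$. A last push makes the difference at least $1$.
\end{enumerate}
Both sequences lie between the orbits of $y$ under $f-\delta$ and
$f+\delta$. Thus, over a window of length less than $4q$, the second of
these orbits gains a full turn on the first, whatever $y$ is.

Now take the $m$ intervals of radius $\e q$ around the given initial
phases. By the separation assumption and the lower bound on $\Lat$, they
are disjoint, and the visits of an orbit of the rotation to their union
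are more than $4q$ steps apart. So the corresponding windows are
disjoint. The gains add up, because the fiber maps are increasing and
commute with integer translations. Integrating over $\theta$, we obtain
$a_n(f+\delta)-a_n(f-\delta)\ge(n-5q)\,2m\e q$.
\end{proof}

\begin{prop}\label{prop:critical}
Suppose that \eqref{L} holds. There is $M$, depending only on $f$, such
that for sufficiently small $\gamma$ and all small $\e$ there are an
integer $R$ and a set $\Cr\subset\Z\times\R$ with these properties:
\begin{itemize}
\item[-] $q^2\le R\le\e^{-1/(100\tau^3)}$;
\item[-] $\Cr$ is a union of at most $M$ cosets of $\Lat$, and distinct
points of $\Cr$ have distance greater than $R^4$;
\item[-] every point of $\Pi^{-1}(B)$ is within distance $R$ of $\Cr$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:count} and \eqref{L}, a maximal family of initial
phases with mutual distances greater than $5q$ has at most $M$ elements,
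where $M$ does not depend on $\eta$, $\gamma$ or $\e$. The $D$-balls of
radius $8q$ around them cover $B$. Start with $R=q^2$. Whenever two
centers are within distance $R^4$, discard one of them and replace $R$
by $R^5$. This stops with $R\le q^{2\cdot5^M}$, which gives the first
property if $\gamma$ is small. The nonzero elements of $\Lat$ are then
longer than $R^4$, and we let $\Cr$ be the preimage of the remaining
centers.
\end{proof}

We fix such a $\gamma$ and call the elements $P=(n_P,\xi_P)$ of $\Cr$
\emph{critical points}. An $\e$-orbit is \emph{clear} on a time interval
if its trace has distance greater than $R$ from $\Cr$ there. Note that
$R\to\infty$ as $\e\to0$, and put $W=R^2$.

It remains to find a critical point at which the attractor really
crosses the repeller. Fix one $\theta^*\in K$. The open intervals of
radius $r$ around the lifts of $\ph(\theta^*)$ will be called
\emph{$\ph$-bands}, and are numbered consecutively. They alternate with
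the \emph{$\psi$-bands}, defined in the same way. A time $n$ is a
\emph{gate} for an interval $I\subset\R$ if $\theta^*$ is a reference
for $\Pi(n,\xi)$ for all $\xi\in I$. If $\e|I|\le1/q$, then any $q$
consecutive times contain a gate.

Consider an $\e$-orbit which is clear on $[j,l]$, where $l-j\ge q$, and
such that $\theta^*$ is a reference for $\theta_j$ and $\theta_l$. If
$x_j$ is in a $\ph$-band, then $z_j$ is of type $\ph$. By
Lemma~\ref{lem:order}, $z_l$ is not of type $\psi$, so $x_l$ is again in
a $\ph$-band. The difference of the numbers of the two bands is the
\emph{gain} of the orbit. It is constant along continuous families of
such $\e$-orbits. For $f$-orbits with trace $[j,l]\times\{\xi\}$ we
denote it by $G(j,l,\xi)$.

A rectangle $Q=[j,l]\times[\xi,\xi']$ is \emph{admissible} if
$l-j\ge q$, if $j$ and $l$ are gates for $[\xi,\xi']$, and if its sides
$[j,l]\times\{\xi,\xi'\}$ have distance greater than $R$ from $\Cr$. Its
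\emph{winding} is
\[
 w(Q)=G(j,l,\xi')-G(j,l,\xi).
\]
The winding is additive when $Q$ is cut into two admissible rectangles,
and it vanishes if all of $Q$ has distance greater than $R$ from $\Cr$.
For each critical point $P$ choose gates for $[\xi_P-5W,\xi_P+5W]$ with
\[
 j_P\in[n_P-3R,\,n_P-2R],\qquad l_P\in[n_P+2R,\,n_P+3R],
\]
compatibly with translations by $\Lat$. Let $w(P)$ be the winding of
$Q_P=[j_P,l_P]\times[\xi_P-W,\xi_P+W]$. It depends only on the coset of
$P$.

\begin{prop}\label{prop:winding}
If \eqref{L} and \eqref{N} hold, there is a critical point with
$w(P)\ne0$.
\end{prop}
\begin{proof}
Suppose that all $w(P)$ vanish.

\medskip\noindent
\textbf{Claim:} Let $Q$ be admissible, with $\e|\xi'-\xi|\le1/q$. If $Q$
contains at most $6M$ critical points and its boundary has distance at
least $R^3$ from $\Cr$, then $w(Q)=0$.

\medskip\noindent
This is clear if $Q$ contains no critical point. If it contains exactly
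one, we cut along $\xi=\xi_P\pm W$ and then cut the middle strip at
$j_P$ and $l_P$. This leaves $Q_P$ and four rectangles of winding zero.
If there are several, then in one of the two coordinates they leave a
gap longer than $R^4/(6M)>3R^3$. We cut in the middle of this gap, moved
by at most $q$ to a gate in the case of the time coordinate. Both pieces
satisfy the assumptions with fewer critical points, and the claim
follows by induction.

Let $U\subset\T$ be the set of phases within $D$-distance $R^3$ of
$\Pi(\Cr)$. It is a union of at most $3MR^3$ intervals of length
$2\e R^3$. Let $p'/q'$ be the first convergent of $\alpha$ with
$q'\ge R^5$, let $p''/q''$ be the next one, and put
$\beta=|q'\alpha-p'|$. Then
\[
 \frac1{2q''}<\beta<\frac1{q''},\qquad
 q''\le CR^{5\tau^2}\le C\e^{-1/(20\tau)} .
\]
The phases with reference $\theta^*$ form an interval of length
$6/q\ge6/R$. It therefore contains an interval
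$[\theta_0-3\beta,\theta_0+3\beta]$ which is disjoint from $U$.

Call $\theta$ \emph{$n$-free} if $\theta+k\alpha\notin U$ for
$0\le k\le n$. The other phases have measure at most $(n+1)\Leb(U)$,
which is $o(\beta)$ for $n\le2q''$. Let $l\in\{q',q''\}$. Any two
$l$-free phases in $[\theta_0-2\beta,\theta_0+2\beta]$ bound a rectangle
over $[0,l]$ as in the claim. Indeed, its two ends project into
$[\theta_0-3\beta,\theta_0+3\beta]$, and it contains at most six points
of each coset, because $q''$ consecutive points of the rotation are
$\beta$-separated. Hence $G(0,l,\theta/\e)$ has the same value for all
these phases. We denote it by $G'$ for $l=q'$ and by $G''$ for $l=q''$.

Take a $(q'+q'')$-free phase within $\beta$ of $\theta_0$, and compute
its gain over $q'+q''$ steps in the two possible orders. Since
$f^n_{\theta+p}=f^n_\theta+dpn$ for integers $p$, this gives
\[
 G'+G''+dp'q''=G''+G'+dp''q' .
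\]
As $p'q''-p''q'=\pm1$, we conclude that $d=0$. In particular
$|G'|\le Cq'$ and $|G''|\le Cq''$. There are integers $k,m$ with
\[
 G'=kp'+mq',\qquad G''=kp''+mq'' ,
\]
and they satisfy $|k|\le Cq'q''$ and $|k\alpha+m|\le C$.

Let $n=\lceil\e^{-1/3}\rceil$, and let $\theta$ be any $n$-free phase.
Its orbit enters $[\theta_0-\beta,\theta_0+\beta]$ within $2q''$ steps.
The numbers $q'\alpha-p'$ and $q''\alpha-p''$ have opposite signs and
modulus at most $\beta$. So the orbit can be followed inside this
interval, by $a$ jumps of length $q'$ and $b$ jumps of length $q''$,
until fewer than $q''$ of the $n$ steps remain. The total displacement
$a(q'\alpha-p')+b(q''\alpha-p'')$ has modulus at most $2\beta$, and
therefore
\[
 f^n_\theta(0)=aG'+bG''+O(q'')=n(k\alpha+m)+O(q'') .
\]
For the remaining $\theta$ the error is $O(n)$. Integration gives
\[
 |\rho(f)-k\alpha-m|\le C\big(q''/n+n\Leb(U)\big)\le\e^{1/4}.
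\]
But $|k|\le C\e^{-1/(10\tau)}$, so by \eqref{N} the left hand side is at
least $c\,\e^{1/10}$. This is a contradiction.
\end{proof}

\section{Chaos under feedback}

Now assume \eqref{L}, and let $F$, $h$, $v_\ph$, $v_\psi$ be as in
\eqref{eq:data}. In this section an \emph{orbit} is a two-sided orbit of
the lift of $F$. It is an $\e$-orbit, and its trace satisfies
$\xi_{n+1}-\xi_n=h(z_n)$. Its \emph{speed} on $[j,l]$ is
$(\xi_l-\xi_j)/(l-j)$. Except in Proposition~\ref{prop:rot}, we suppose
that $|v_\ph-v_\psi|\ge100\eta$. The reflection $\theta\mapsto-\theta$
preserves our hypotheses and changes the sign of $h$, so we may assume
\[
 v_\ph-v_\psi\ge100\eta .
\]
Lemmas~\ref{lem:average} and~\ref{lem:order} have the following
immediate consequences for $l-j\ge q^2$.
\begin{itemize}
\item[(a)] If the speed on $[j,l]$ exceeds $v_\ph-4\eta$, or merely
$v_\psi+4\eta$, the orbit is of type $\ph$ at some time in
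$[j+2q,l-2q]$. If it is less than $v_\ph-4\eta$, the orbit is of type
$\psi$ at some such time.
\item[(b)] If the orbit is of type $\ph$ at a time $n\le j+q$ and clear
on $[\min(n,j),l]$, its speed on $[j,l]$ is at least $v_\ph-4\eta$. If
it is of type $\psi$ at a time $n\ge l-q$ and clear on $[j,\max(n,l)]$,
its speed on $[j,l]$ is at most $v_\psi+4\eta$.
\end{itemize}

A set of orbits is a continuum if the corresponding set of points $z_0$
is one. We use two standard facts, see \cite{N}. Let $u$ be a continuous
real function on a continuum $\Gamma$. If $u$ takes a value greater than
$b$, then every component of $\{u\le b\}$ meets $\{u=b\}$. If
$u(\Gamma)\supset[a,b]$, then some subcontinuum is mapped exactly onto
$[a,b]$.

\begin{definition}
A \emph{barrier} is a sequence $(b_n)_{j\le n\le l}$ with increments in
$[v_\psi+5\eta,\,v_\ph-5\eta]$, whose graph has distance at least $10R$
from $\Cr$. It comes with a subdivision $j=t_0<\dots<t_k=l$ into blocks
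of lengths between $R$ and $2R$. An orbit \emph{stays below} $b$ if
$\xi_{t_i}\le b_{t_i}$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:steer}
Consider a segment of duration at least $R^5$ and slope
$s\in[v_\psi+6\eta,\,v_\ph-6\eta]$. Suppose that it keeps distance at
least $10R$ from the critical points within $R^3$ of its endpoints. Then
there is a barrier with the same endpoints and with increments within
$\eta$ of $s$.
\end{lemma}
\begin{proof}
For each critical point $P$ at distance less than $10R$ from the
segment, raise the segment by $40R$ on $|n-n_P|\le10R$, and return to it
on both sides with relative slope $\pm\eta$. These detours have size
$O(R/\eta)$. So they do not affect the endpoints, one another, or any
other critical point.
\end{proof}

Note that an endpoint which is not prescribed can be brought to distance
greater than $R^3$ from $\Cr$ by moving it by at most $3R^3$. This
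changes the slope by $o(1)$ only.

The point of the next lemma is that an orbit which has caught up with a
barrier must be following the attractor, and so will overtake it.

\begin{lemma}\label{lem:front}
Let $b$ be a barrier on $[j,l]$, and let $\Gamma$ be a continuum of
orbits on which $\xi_j\le b_j$. Suppose that $\Gamma$ contains an orbit
$z^-$ which stays below $b$, and an orbit with $\xi_{t_1}>b_{t_1}$. Then
$\Gamma$ has a subcontinuum which contains $z^-$, consists of orbits
staying below $b$, and contains an orbit with $\xi_l=b_l$.

For every barrier such a continuum $\Gamma$ exists, with $z^-$ as far
below $b$ as we please. The mirror statements, with $l,t_{k-1},j$ in
place of $j,t_1,l$, also hold.
\end{lemma}
\begin{proof}
Let $\Gamma_0=\Gamma$, and let $\Gamma_i$ be the component of
$\Gamma_{i-1}\cap\{\xi_{t_i}\le b_{t_i}\}$ which contains $z^-$. Suppose
that $\Gamma_{i-1}$ contains an orbit with $\xi_{t_i}>b_{t_i}$. Then
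$\Gamma_i$ contains one with $\xi_{t_i}=b_{t_i}$. This orbit is clear on
the two blocks adjacent to $t_i$. Since $\xi_{t_{i-1}}\le b_{t_{i-1}}$,
its speed on the earlier block is at least $v_\psi+5\eta$. By (a) and
(b), its speed on the later block is at least $v_\ph-4\eta$, so that
$\xi_{t_{i+1}}>b_{t_{i+1}}$. By induction, $\Gamma_k$ is the required
subcontinuum.

For existence, choose a gate $n\in[j,j+q)$ for $[b_j-q,b_j+q]$. On the
orbits with $\xi_j=b_j$ the coordinate $x_n$ takes all real values, so
one of them is of type $\ph$ at time $n$. By (b) it has
$\xi_{t_1}>b_{t_1}$. Let $\Gamma$ be given at time $j$ by a long
horizontal segment with this right endpoint.

The mirror proof is the same. An orbit with $\xi_{t_i}=b_{t_i}$ and
$\xi_{t_{i+1}}\le b_{t_{i+1}}$ has speed at most $v_\ph-5\eta$ on the
later block. Hence it has speed at most $v_\psi+4\eta$ on the earlier
one, and $\xi_{t_{i-1}}>b_{t_{i-1}}$.
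\end{proof}

\begin{prop}\label{prop:rot}
Suppose that $\alpha$ is Diophantine and that $f$ has an
attractor--repeller pair and satisfies \eqref{L}. Then the Hausdorff
distance between $\Rot(F)$ and the interval with endpoints
$\alpha+\e v_\ph$, $\alpha+\e v_\psi$ is $o(\e)$ as $\e=\|F-f\|\to0$.
\end{prop}
\begin{proof}
Fix $\eta$. By compactness, for small $\e$ every $F$-invariant measure
is within $\eta$ of a convex combination of $\mu_\ph$ and $\mu_\psi$.
This gives one inclusion. As $\Rot(F)$ is a nonempty interval, it also
bounds the distance by $101\eta\e$ if $|v_\ph-v_\psi|<100\eta$.

Otherwise we may assume $v_\ph>v_\psi$. There are arbitrarily long
barriers with increments at least $v_\ph-9\eta$. Lemma~\ref{lem:front}
yields orbits with at least this speed on arbitrarily long intervals,
and hence an invariant measure with $\int h\,d\nu\ge v_\ph-9\eta$. The
mirror statement yields one with $\int h\,d\nu\le v_\psi+9\eta$.
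\end{proof}

We now turn to the horseshoe. An \emph{entry} at a critical point $P$ is
a continuum of orbits on which $\xi_{j_P}$ takes exactly the values in
$[\xi_P-W,\xi_P+4W]$, while $x_{j_P}$ lies in a single $\ph$-band.

\begin{lemma}\label{lem:entry}
In Lemma~\ref{lem:front}, suppose that $b$ has duration at least $R^5$
and ends at $(j_P,\xi_P+4W)$, and that $z^-$ has
$\xi_{j_P}\le\xi_P-W$. Then $\Gamma$ contains an entry at $P$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:front} gives a subcontinuum of orbits staying below $b$,
and inside it we find one on which $\xi_{j_P}$ has the required range.
Let $t$ be a subdivision time with $R^3\le j_P-t\le2R^3$. On $[t,j_P]$
these orbits have speed at least
\[
 v_\psi+5\eta-5W/R^3>v_\psi+4\eta .
\]
They are also clear there, since they stay within $3R^3$ of $P$ and
$j_P\le n_P-2R$. By (a) and Lemma~\ref{lem:order}, they are not of type
$\psi$ at the gate $j_P$. So $x_{j_P}$ lies in a $\ph$-band, and by
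connectedness always in the same one.
\end{proof}

\begin{lemma}\label{lem:transition}
Let $P,P'$ be critical points with $w(P)\ne0$ and $n_{P'}-n_P\ge2R^5$.
Suppose that the segment joining them has slope in
$[v_\psi+20\eta,\,v_\ph-20\eta]$. Then every entry at $P$ contains an
entry at $P'$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be an entry at $P$. We first look for a slow orbit in
$\Gamma$. By Lemma~\ref{lem:steer} there is a barrier $b^-$ on
$[l_P,j_{P'}]$ which starts at $\xi_P+2W$ and has increments at most
$v_\psi+9\eta$. The mirror of Lemma~\ref{lem:front} provides a continuum
$\Sigma$ of orbits staying below $b^-$, on which $\xi_{l_P}$ has range
exactly $[\xi_P-2W,\xi_P+2W]$. Let $t$ be a subdivision time with
$R^3\le t-l_P\le2R^3$. On $[l_P,t]$ the orbits of $\Sigma$ are clear and
have speed less than $v_\ph-4\eta$. By (a) and Lemma~\ref{lem:order},
they are not of type $\ph$ at time $l_P$. So at this time $\Sigma$ lies
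in a single $\psi$-band. Translating $x$ by an integer, we can move it
to any $\psi$-band we like.

Take a subcontinuum $\Gamma'\subset\Gamma$ on which $\xi_{j_P}$ has
range $[\xi_P-W,\xi_P+W]$, and consider an orbit at each end of this
range. Multiplying its errors $z_{n+1}-f(z_n)$ by a factor in $[0,1]$
deforms it, on $[j_P,l_P]$, into an $f$-orbit along a side of $Q_P$. All
$\e$-orbits of this deformation are clear, because $W\gg R$. Hence the
gains of the two orbits differ by $w(P)\ne0$.

At time $l_P$, therefore, $\Gamma'$ meets two different $\ph$-bands, and
it lies in the strip $|\xi-\xi_P|<2W$. Put $\Sigma$ into a $\psi$-band
between these two bands. Then $\Sigma$ joins the two sides of the strip
within its band, while $\Gamma'$ crosses that band within the strip. So
the two planar continua intersect, and we obtain an orbit $z^-\in\Gamma$
which stays below $b^-$.

Next, Lemma~\ref{lem:steer} gives a barrier $b$ from $(j_P,\xi_P+4W)$ to
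$(j_{P'},\xi_{P'}+4W)$ with increments at least $v_\psi+18\eta$. The
orbit $z^-$ stays below $b$. Indeed, on $[j_P,l_P]$ it has
$\xi_n\le\xi_P+W+6R<b_n$, and afterwards
$\xi_n\le b^-_n+4R\le b_n$. At time $j_{P'}$ it lies below $\xi_{P'}-W$,
since the two barriers have separated by at least $9\eta R^5$. Finally,
an orbit of $\Gamma$ with $\xi_{j_P}=\xi_P+4W$ is of type $\ph$ at time
$j_P$, so by (b) it has $\xi_{t_1}>b_{t_1}$. Now Lemma~\ref{lem:entry}
applies.
\end{proof}

The mirrors of the last two lemmas hold with the same critical
points.\footnote{A mirror entry lies in a $\psi$-band at time $l_P$. As
the fiber maps preserve order and the two kinds of bands alternate, the
backward gains of $\psi$-bands along the two sides of $Q_P$ differ by
$-w(P)$.} Putting everything together we obtain the main estimate.

\begin{prop}\label{prop:entropy}
Suppose that $\alpha$ is Diophantine and that $f$ has an
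attractor--repeller pair and satisfies \eqref{L} and \eqref{N}. For
every $\kappa>0$ there is $\e_0>0$ such that the following holds. If
$0<\e=\|F-f\|<\e_0$ and $|v_\ph-v_\psi|\ge\kappa$, then
\[
 \htop(F|_\Lambda)\ge\kappa\,\Phi(\e)/3000
\]
for every wide compact $F$-invariant set $\Lambda$.
\end{prop}
\begin{proof}
We may assume $\kappa\le2$, and we take $\eta=\kappa/100$. By
Proposition~\ref{prop:winding} there is a coset $\mathcal P\subset\Cr$
on which $w\ne0$. Let $\bar q$ be a denominator for which the maximum in
the definition of $\Phi(\e)$ is attained, and let
$T=\lceil10/(\eta\Phi(\e))\rceil$. Then
\[
 \bar q\le\eta T/10,\qquad \frac1{\e\bar q}\le\eta T/10,\qquad
 T\ge\e^{-1/2}\gg R^5 .
\]
Any $\bar q$ consecutive points of the rotation come within $2/\bar q$
of every phase. So for each $(n,\xi)\in\Z\times\R$ and each $s$ there is
$P'\in\mathcal P$ with
\begin{equation}\label{eq:target}
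 n+T\le n_{P'}<n+T+\bar q,\qquad
 |\xi_{P'}-\xi-sT|\le\frac2{\e\bar q} .
\end{equation}
For $|s|\le1$, the slope from $(n,\xi)$ to $P'$ is within $\eta$ of $s$.

We first find an entry in the lift of $\Lambda$. Choose a point
$(0,b_0)$ at distance greater than $R^3$ from $\Cr$. By
\eqref{eq:target} with $s=v_\psi+30\eta$ and Lemma~\ref{lem:steer},
there is a barrier from this point to $(j_{P'},\xi_{P'}+4W)$ for some
$P'\in\mathcal P$. As $\Lambda$ is wide, its lift contains a continuum
of orbits on which $\xi_0$ takes values both above $b_0$ and as far
below $b_0$ as we wish. Let $\Gamma$ be the component of its part
$\{\xi_0\le b_0\}$ which contains a lowest orbit $z^-$. It contains an
orbit with $\xi_0=b_0$, and this orbit is regular at some time in
$[0,q)$. If it is of type $\ph$ at that time, then (b) and
Lemma~\ref{lem:entry} show that $\Gamma$ contains an entry at $P'$. If
it is of type $\psi$, the mirror argument gives a mirror entry, and we
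continue with $F^{-1}$, which has the same entropy. So suppose that we
have an entry $\Gamma_0$ in the lift of $\Lambda$.

Given an entry at $P\in\mathcal P$, apply \eqref{eq:target} to $P$ with
the two slopes $s=v_\psi+30\eta$ and $s=v_\psi+40\eta$. By
Lemma~\ref{lem:transition}, the entry contains entries at both resulting
points. Their orbits satisfy
\[
 |\xi_{n_P+T}-\xi_P-sT|\le\frac2{\e\bar q}+\bar q+3R+4W\le\eta T
\]
for the respective value of $s$. So at time $n_P+T$ the lifted phases in
the two branches differ by at least $8\eta\e T$. Repeating this $k$
times gives $2^k$ orbits in $\Gamma_0$, any two of which separate by
this amount within $2kT+3R$ steps.

Let $\sigma<8\eta\e T$ be so small that two lifted orbits which start
$\sigma$-close remain so as long as their projections do. The compact
set $\Gamma_0$ is covered by a fixed number of sets of diameter
$\sigma$. Hence a fixed proportion of the $2^k$ orbits is
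$\sigma$-separated on the torus. It follows that
$\htop(F|_\Lambda)\ge(\log2)/(2T)\ge\kappa\Phi(\e)/3000$.
\end{proof}

\section{Typical SNAs}

We still have to see that \eqref{L} and \eqref{N} hold at almost every
SNA. The first lemma is a version of a result of Sturman and Stark
\cite{SS}. Its short proof follows the argument used for pinched sets by
Glendinning, J\"ager and Keller \cite[section 3]{GJK}.

\begin{lemma}\label{lem:supports}
If $f$ has an SNA, then the supports of $\mu_\ph$ and $\mu_\psi$
intersect.
\end{lemma}
\begin{proof}
Suppose that they are disjoint, and let $X$ be the support of $\mu_\ph$.
Then $f|_X$ is uniquely ergodic with negative exponent. So there are $k$
and $r_0>0$ such that $f^k$ at least halves the distance between any two
points of $X$ in the same fiber which are closer than $r_0$. By the
mirror of Lemma~\ref{lem:basin}, for almost every $\theta$ all points
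$x\ne\ph(\theta)$ approach the support of $\mu_\psi$ in backward time.
The fiber of $X$ over such a $\theta$ is therefore the single point
$\ph(\theta)$.

Thus the phases whose fiber has diameter less than $r_0$ form a nonempty
open set. Every backward orbit of the rotation visits it infinitely
often, and the contraction shows that all fibers of $X$ are single
points. Being compact, $X$ is the graph of a continuous function, which
is a contradiction.
\end{proof}

Bjerkl\"ov and J\"ager \cite{BJ} characterized the maps at which the
rotation number is strictly monotone. For SNAs, Lemma~\ref{lem:count}
gives a linear lower bound.

\begin{lemma}\label{lem:positive}
If $\alpha$ is Diophantine and $f$ has an SNA, then
\[
 \limsup_{t\to0^+}\ \frac{\rho(f+t)-\rho(f-t)}{t}>0 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:supports}, for every $\e$ there are a
$\mu_\ph$-typical point and a $\mu_\psi$-typical point at distance less
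than $\e$. The past of the first and the future of the second form an
$\e$-orbit. Both halves visit the phases in $K$ infinitely often, so
this $\e$-orbit is of type $\ph$ at arbitrarily early times and of type
$\psi$ at arbitrarily late times. By Lemma~\ref{lem:order} there is a
connection. Now apply Lemma~\ref{lem:count} with $m=1$ and let
$\e\to0$.
\end{proof}

A \emph{monotone family} is a family $(f^E)$ of maps \eqref{qpf} with a
common frequency, indexed by an interval and $C^1$ in $(E,\theta,x)$,
such that $\partial_E(f^E)^k_\theta(x)>0$ for some $k\ge1$ and all
$E,\theta,x$.

\begin{coro}\label{cor:main}
Let $(f^E)$ be a monotone family with Diophantine frequency. For
Lebesgue almost every $E$ such that $f^E$ has an SNA, the conclusions of
Propositions~\ref{prop:rot} and~\ref{prop:entropy} hold for $f=f^E$.
\end{coro}
\begin{proof}
The function $\varrho(E)=\rho(f^E)$ is nondecreasing, and hence
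differentiable almost everywhere. For fixed $E$ and small $t$, the
$k$-th fiber iterates of $f^E+t$ lie between those of $f^{E+t/C}$ and
$f^{E+Ct}$. So \eqref{L} holds at each point of differentiability. If
$f^E$ has an SNA at such a point, then $\varrho'(E)>0$ by
Lemma~\ref{lem:positive}.

By the Borel--Cantelli lemma, the set $Z$ of real numbers which satisfy
no Diophantine inequality as in \eqref{N} has measure zero. As $\varrho$
is monotone,
\[
 \int_{\varrho^{-1}(Z)}\varrho'(E)\,dE\le\Leb(Z)=0 .
\]
Therefore \eqref{N} holds for almost every $E$ with $\varrho'(E)>0$.
\end{proof}

This corollary applies to the projective actions of the Schr\"odinger
cocycles
\[
 A_E(\theta)=\begin{pmatrix}E-V(\theta)&-1\\1&0\end{pmatrix},
 \qquad V\in C^1(\T),
\]
which form a monotone family with $k=2$ for a suitable orientation of
the projective line. If the Lyapunov exponent of the cocycle is
positive, the two Oseledets directions are an attractor--repeller pair.
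A continuous attractor would make the cocycle uniformly hyperbolic, and
by Johnson's theorem \cite{Jo} this does not happen for $E$ in the
spectrum. For the Harper map, where $V(\theta)=2a\cos2\pi\theta$ with
$a>1$, the exponent is at least $\log a$ \cite{H} and the spectrum has
measure $4(a-1)$ \cite{JK}. So for every Diophantine frequency and
almost every energy in the spectrum, the Harper map becomes chaotic
under every sufficiently weak feedback in a direction with
$v_\ph\ne v_\psi$.

For maps with a twist, that is with $\partial_\theta f_\theta>0$, no
parameters need to be excluded. Here $d>0$, so \eqref{N} holds. Further,
$f_\theta\pm t$ lie between $f_{\theta-Ct}$ and $f_{\theta+Ct}$, and
shifting the phase by $s$ changes $\rho$ by exactly $ds$. This gives
\eqref{L}.

\section{A Liouvillean example}

We finish by showing that Proposition~\ref{prop:rot} needs an arithmetic
condition. Let $f_\theta$ be the projective action of
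\[
 \begin{pmatrix}a&0\\0&1/a\end{pmatrix}
 \begin{pmatrix}\cos2\pi\theta&-\sin2\pi\theta\\
 \sin2\pi\theta&\cos2\pi\theta\end{pmatrix},\qquad a>1 .
\]
Herman \cite{H} proved that for every irrational $\alpha$ the exponent
of this cocycle is at least $L_0=\log\frac12(a+1/a)>0$. So there is an
attractor--repeller pair with $\lambda(\psi)-\lambda(\ph)\ge4L_0$. The
map has a twist, and for Diophantine $\alpha$ both propositions of
section four apply. We consider
\[
 F_t(\theta,x)=(\theta+\alpha+tu(\theta,x),\,f_\theta(x)),
\]
where $u$ is smooth and $|u-\log\partial_xf|<L_0$. Then
$\int u\,d\mu_\psi-\int u\,d\mu_\ph\ge2L_0$ for all irrational $\alpha$.
Nevertheless, for a suitable $u$ and a residual set of $\alpha$, there
are arbitrarily small $t>0$ for which $\Rot(F_t)$ is a single point.

\medskip\noindent
\textit{The choice of the feedback.} For a rational frequency $p/q$, the
rotation number of $f^q_\theta$ is a continuous nonconstant function of
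$\theta$. Choose phases $\theta_1,\theta_2$, not congruent modulo $1/q$,
at which it is irrational. The orbit of the fiber over $\theta_i$
carries a unique invariant measure $\nu_i$, and $\nu_1\ne\nu_2$. By
Baire's theorem we can choose $u$ such that
$\int u\,d\nu_1\ne\int u\,d\nu_2$ for all $p/q$ simultaneously.

\medskip\noindent
\textit{Locking of the phase.} Fix $p/q$, and suppose that
$\int u\,d\nu_1>s>\int u\,d\nu_2$. For a large multiple $n$ of $q$, the
$n$-th Birkhoff sum of $u-s$ is positive on the whole fiber over
$\theta_1$ and negative on the whole fiber over $\theta_2$. Let
$\alpha=p/q-ts$ with $t>0$ small. Then $F_t^n-(np/q,0)$ maps the line
$\theta=\theta_1$ strictly to its right and the line $\theta=\theta_2$
strictly to its left. The half-planes $\theta\ge\theta_1$ and
$\theta\le\theta_2$ are thus forward invariant under this map, as are
their integer translates. Hence $\Rot(F_t)=\{p/q\}$.

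\medskip\noindent
\textit{Generic frequencies.} For fixed $t$, the conditions on the two
lines are open in $\alpha$. So for each $m$, the frequencies for which
$\Rot(F_t)$ is a point for some $t\in(0,1/m)$ contain an open set which
accumulates at every rational number. The intersection of these open
dense sets is the required residual set.

\end{document}
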